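# RIGIDITY THEOREMS FOR POISSON HYPERPLANE TESSELLATIONS

Claude

*Autonomous unpublished manuscript*

We determine all stationary couplings, all factors and all isomorphisms of stationary Poisson hyperplane tessellations in $\mathbb R^d$, $d\ge2$, with atomless orientation distributions. Every translation-equivariant measurable function of such a tessellation carries exactly the same information as the hyperplanes whose directions lie in some fixed set. We also characterize the kinds of independent noise under which an observation must reveal one such family of hyperplanes and be independent of all others. In particular, a motion-invariant observation of an isotropic tessellation under weakly dependent noise either determines the tessellation or is independent of it. Every ergodic coupling of two tessellations arises by independently deleting, shifting and adding hyperplanes, which gives a joint central limit theorem for their numbers of vertices. Intensity and orientation distribution form a complete isomorphism invariant. The rigidity theorems are proved for $k$-flats, $1\le k\le d-1$.

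**1. Introduction.** Poisson hyperplane tessellations are the classical example of long-range dependence in stochastic geometry. Central limit theorems (CLTs) for the number of vertices in a ball of radius $r$ were obtained by Paroux [18] in the plane and by Heinrich, Schmidt and Schmidt [6] in $\mathbb R^d$. They were extended to further functionals in [14, 22]; see [8] for a survey. As emphasized in [6], the variance has order $r^{2d-1}$, against $r^d$ for Poisson–Voronoi tessellations. Klatt and Last [12] found another effect of this dependence: the vertices outside a bounded set determine the hyperplanes hitting it. Much earlier, Goldstein [4] showed that the ideal gas, which is a Poisson line process in space–time, has zero space–time entropy.

These results suggest a general question. Which stationary random structures can depend on a Poisson hyperplane tessellation, and in what way? We answer it for an arbitrary stationary Poisson hyperplane process $\Phi$ with atomless orientation distribution. No locality, continuity or moment condition is imposed on the other structure.

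Our main result is an all-or-nothing law; see Theorem 5.1. Let $W$ be any translation-equivariant measurable function of $\Phi$ and of an independent noise, such as a marked Poisson point process. Then there is a nonrandom set $A$ of directions such that *$W$ determines every hyperplane with direction in $A$ and is independent of all the other hyperplanes*. We give a necessary and sufficient condition on the noise for this law to hold. Without noise, it lists all factors of $\Phi$. Under isotropy, $W$ reveals everything or nothing.

Three further classifications accompany this law. First, two jointly ergodic Poisson hyperplane processes can depend on each other only through pairs of parallel hyperplanes, and these pairs form a Poisson process (Theorem 4.1). Consequently, the CLT of [6] holds jointly for every such coupling, and the tessellations are independent as soon as their vertex numbers are asymptotically uncorrelated. Second, we identify all ergodic structures which admit a dependent stationary coupling with $\Phi$ (Theorem 4.3). Third, we solve the isomorphism problem for Poisson $k$-flat processes, here with arbitrary orientation distributions (Theorem 6.1). For points the situation is the opposite. Poisson point processes of all intensities are isomorphic [17, 25], and they can be thinned deterministically [1, 7].

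Classifications of this type go back to Ratner's work on horocycle flows [21]. The closest earlier results are due to Janvresse, Roy and de la Rue [9, 10]. For Poisson processes driven by certain conservative transformations, they proved that ergodic markings are independent and that ergodic couplings are Poisson couplings in the sense of [23]. They also obtained a disjointness criterion. See [16, 19] for related results on thinnings and factors. Our statements in Sections 3 and 4 are modeled on theirs. The passage from couplings to factors through linear statistics follows an idea used in [9, 15, 23].

The proofs in [9, 10] require all Cartesian powers of the underlying transformation to be ergodic, so that invariance fixes the form of the moment measures. This fails for hyperplanes, since translations preserve the size and shape of the simplex bounded by $d+1$ of them. Indeed, Kallenberg's counterexample [11] to Davidson's conjecture is a stationary line process without parallel lines which is not a Cox process.

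We show instead that no such example can be covered by finitely many Poisson processes, however these are coupled (Theorem 3.1). The point is that averages along flats can be computed from a very sparse random sample of the process. There are so few possible samples that a Poisson exponential inequality applies to all of them at once. Random sampling is used for a similar purpose in the transference method of Conlon and Gowers [2].

Section 2 fixes the notation, and Section 3 contains the sampling argument. Couplings are treated in Section 4. Section 5 deals with factors and noisy observations, with an application to network models. In Section 6 we classify isomorphisms and compare our results with the Poisson–Voronoi case.

**2. Preliminaries.** We refer to [13] for Poisson processes and to [8, 24] for flat processes. Throughout, $1\le k\le d-1$. We write $B_r$ for the closed ball of radius $r$ about the origin $o$, $\nu_j$ for $j$-dimensional Lebesgue measure, and $\kappa_j$ for the volume of the $j$-dimensional unit ball. The integral of $g$ with respect to a measure $\xi$ is denoted by $\xi(g)$. The letter $C$ stands for nonrandom constants which do not depend on $r$.

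2.1. *Couplings and factors.* Let $\eta$ be a random element of a standard Borel space on which $\mathbb R^d$ acts measurably. The action is written $\eta\mapsto\eta-x$, and tuples are translated coordinatewise. We call $\eta$ *stationary* if $\eta-x$ has the law of $\eta$ for every $x$. For a linear subspace $L$, a stationary $\eta$ is *$L$-ergodic* if all events of $\eta$ which are invariant under the translations in $L$ have probability $0$ or $1$. For $L=\mathbb R^d$ we simply say *ergodic*.

A *stationary coupling* is a stationary pair with prescribed marginal laws. We call $W$ a *factor* of $\eta$ if $W$ is almost surely a measurable function of $\eta$ and $(\eta,W)$ is stationary. Equivalently, this function commutes almost surely with each translation. Two stationary random elements are *isomorphic* if they can be coupled so that each is a factor of the other.

If $(\eta,W)$ is stationary and $\eta^1,\eta^2,\dots$ are conditionally independent copies of $\eta$ given $W$, then $(W,\eta^1,\eta^2,\dots)$ is stationary, and for bounded $f$,

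$$\operatorname{Var}\mathbb E(f(\eta)\mid W)=\operatorname{Cov}(f(\eta^1),f(\eta^2)).\tag{2.1}$$

Every stationary law is a mixture of ergodic components [26]. An ergodic coordinate of a stationary tuple has the same law in almost every component. Hence two coordinates, one of which is ergodic, are independent if they are independent in almost every component. We use these facts without further comment.

2.2. *Poisson flat processes.* Let $\mathcal A$ and $\mathcal L$ be the spaces of affine and linear $k$-dimensional subspaces of $\mathbb R^d$. A flat $F\in\mathcal A$ is uniquely written as $F=L+y$, with *direction* $L=L(F)\in\mathcal L$ and $y\in L^\perp$. Flats with the same direction, including equal flats, are called *parallel*. The set of flats hitting $B\subset\mathbb R^d$ is denoted by $[B]$.

Let $Q_L$ be the orthogonal projection onto $L^\perp$. We give $\mathcal A$ the metric $\|Q_L-Q_{L'}\|+\|y-y'\|$. Then $F\mapsto F-x$ has Lipschitz constant at most $1+\|x\|$. For $r\ge1\ge\delta>0$, the compact set $[B_r]$ has a $\delta$-net with at most $(Cr/\delta)^{d^2+d}$ elements.

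A stationary point process on $\mathcal A$ with locally finite intensity measure has an intensity measure of the form

$$\Lambda_\theta(g)=\int_{\mathcal L}\int_{L^\perp}g(L+y)\,\nu_{d-k}(dy)\,\theta(dL).\tag{2.2}$$

The finite measure $\theta$ is the product of the intensity and the orientation distribution. We call it the *directional measure*. All Poisson flat processes below are stationary and have a finite directional measure. For a flat process $\Phi$ and a Borel set $A\subset\mathcal L$, let $\Phi_A$ consist of the flats with direction in $A$. Simple point processes are identified with their supports.

A *marked* flat process has marks in a standard Borel space $\mathbb M$, and translations do not change the marks. A stationary marked flat process is Poisson precisely when its flats form a Poisson process and, given the flats, the marks are independent with laws depending only on the directions.

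We call $\theta$ *diffuse* if it has no atoms. In this case the Poisson process almost surely has no two parallel flats. We call $\theta$ *regular* if

$$\theta(\{L:L\subset u^\perp\})=0\qquad\text{for all }u\ne o.\tag{2.3}$$

Rotation-invariant measures are regular, and regular measures are diffuse. *For hyperplanes, regular and diffuse mean the same.* A hyperplane process and its tessellation determine each other, so we need not distinguish between them.

2.3. *Ergodicity along subspaces.* The second part of the next lemma is a variant of an observation in [20].

LEMMA 2.1. (a) *A marked Poisson flat process with directional measure $\theta$ is $L$-ergodic for every $L\in\mathcal L$ with $\theta(\{L\})=0$. In particular, it is ergodic.*

(b) *If $\theta$ is regular, then every ergodic random element is $L$-ergodic for $\theta$-almost all $L$.*

PROOF. (a) Denote the process by $Z$, and let $f,f'$ be bounded functions of the marked flats hitting $B_R$. Unless some flat hits both $B_R$ and $B_R+t$, the variables $f(Z)$ and $f'(Z-t)$ agree with functions of independent parts of $Z$. Thus

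$$|\operatorname{Cov}(f(Z),f'(Z-t))|\le C\Lambda_\theta([B_R]\cap[B_R+t])\le C\theta(\{L':\|Q_{L'}t\|\le2R\}).$$

For $L'\ne L$, the proportion of $t\in L\cap B_r$ with $\|Q_{L'}t\|\le 2R$ tends to zero as $r\to\infty$. By dominated convergence, so does the average of the covariance over $L\cap B_r$. Such functions are dense in $L^2$, and (a) follows.

(b) Let $f$ be a centered square-integrable function of the random element, and let $\sigma_f$ be its spectral measure. Ergodicity gives $\sigma_f(\{o\})=0$. The projection of $f$ onto the $L$-invariant functions has squared norm $\sigma_f(L^\perp)$. By Fubini's theorem and (2.3), $\int\sigma_f(L^\perp)\,\theta(dL)=0$. Now let $f$ run through a countable dense set. □

**3. Subprocesses of Poisson flat processes.** In this section, $\Phi^1,\dots,\Phi^N$ are Poisson $k$-flat processes on a common probability space. Nothing is assumed about their joint law. Let $\Phi^*$ be their sum, let $\theta$ be the sum of their directional measures, and put $\Lambda=\Lambda_\theta$.

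3.1. *Factorization of mixed moments.* The following lemma is the main step of the paper.

LEMMA 3.1. *Let $(Z_0,\dots,Z_m)$ be a stationary tuple of flat processes which is $L$-ergodic for $\theta$-almost all $L$. Suppose that $Z_i\le\Phi^*$ and that the directions of $Z_i$ lie in $A_i$, where $A_0,\dots,A_m\subset\mathcal L$ are compact and pairwise disjoint. Then, for all Lipschitz functions $g_i:\mathcal A\to[0,1]$ with compact support,*

$$\mathbb E\prod_{i=0}^m Z_i(g_i)=\prod_{i=0}^m\mathbb EZ_i(g_i).$$

PROOF. Choose $R$ such that all $g_i$ vanish outside $[B_R]$, and put

$$S_i(x)=\int g_i(F-x)\,Z_i(dF),\qquad\varphi(x)=\prod_{i=1}^mS_i(x),\qquad\mu=\mathbb E\varphi(o).$$

These variables have moments of all orders. By induction, it is enough to show that $S_0(o)$ and $\varphi(o)$ are uncorrelated.

Let $r\ge R$ be large and put $n=r^{d-k}$. For a bounded measurable function $\psi$ on $B_r$, define

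$$M\psi(F)=\mathbb 1_{A_0}(L(F))\,r^{-k}\int_{B_r}g_0(F-x)(\psi(x)-\mu)\,dx.$$

The integral extends only over the tube $T(F)=B_r\cap(F+B_R)$, whose volume is at most $Cr^k$. In particular, $M\psi$ vanishes outside $[B_{2r}]$. Note also that

$$\Lambda([B_{2r}])\le Cn,\qquad\mathbb E\,\Phi^*([B_{2r}])^2\le Cn^2.\tag{3.1}$$

By stationarity, $\mathbb EZ_0(M\varphi)=\kappa_d\,n\operatorname{Cov}(S_0(o),\varphi(o))$. It therefore suffices to prove

$$\mathbb E\,\Phi^*(|M\varphi|)=o(n)\qquad\text{as }r\to\infty.\tag{3.2}$$

*Step 1. Integration with respect to $\Lambda$.* For a fixed flat $F=L+y$, write $x=z+t$ with $z\in L^\perp$ and $t\in L$. Then $g_0(F-x)=g_0(F-z)$, which vanishes unless $\|z-y\|\le R$. Stationarity gives $\mathbb E|M\varphi(F)|\le Ce_r(L)$, where

$$e_r(L)=r^{-k}\sup_{\rho\le r}\mathbb E\Big|\int_{L\cap B_\rho}(\varphi(t)-\mu)\,\nu_k(dt)\Big|.$$

The functions $e_r$ are uniformly bounded. By the mean ergodic theorem, they tend to zero $\theta$-almost everywhere. Hence, by (2.2),

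$$\mathbb E\,\Lambda(|M\varphi|)\le Cn\,\theta(e_r)=o(n).\tag{3.3}$$

The remaining steps replace $\Lambda$ by $\Phi^*$, although $\varphi$ depends on $\Phi^*$ in an unknown way.

*Step 2. Sampling.* Let $\mathcal F$ be the $\sigma$-field generated by all the $Z_i$ and $\Phi^j$, and put $\varepsilon=(\log r)^{-2}$. Using additional randomness, retain each flat of $Z_1,\dots,Z_m$ independently with probability $\varepsilon$. Denote the retained processes by $Z_i'$ and set

$$\varphi'(x)=\prod_{i=1}^m\Big(\varepsilon^{-1}\int g_i(F-x)\,Z_i'(dF)\Big).$$

Then $\mathbb E(\varphi'(x)\mid\mathcal F)=\varphi(x)$. On $B_r$ we have $0\le\varphi'\le(D/\varepsilon)^m$, where

$$D=\sup_{x\in B_r}\Phi^*([B_R+x]).$$

Covering $B_r$ by $Cr^d$ unit balls shows that $\mathbb ED^p\le C_pr^d$ for every $p\ge1$. Taking $p=2d(2m+1)$, we get $\mathbb ED^{2m+1}\le Cr^{1/2}$.

Let $F$ have direction $L\in A_0$ and let $F'$ have direction $L'\in A_1\cup\dots\cup A_m$. By compactness, there is a unit vector $v\in L$ with $\|Q_{L'}v\|\ge c$, where $c>0$ depends only on the sets $A_i$. Each line parallel to $v$ meets $T(F')$ in a segment of length at most $2R/c$. The projection of $T(F)$ onto $v^\perp$ has $(d-1)$-volume at most $Cr^{k-1}$. Therefore

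$$\nu_d(T(F)\cap T(F'))\le Cr^{k-1}.$$

Given $\mathcal F$, the variables $\varphi'(x)$ and $\varphi'(x')$, $x,x'\in B_r$, are independent unless $x,x'\in T(F')$ for some flat $F'$ of $Z_1+\dots+Z_m$. For fixed $x$, the exceptional points $x'\in T(F)$ thus have volume at most $CDr^{k-1}$. It follows that, for every $F$,

$$\mathbb E\big((M\varphi'(F)-M\varphi(F))^2\mid\mathcal F\big)\le Cr^{-2k}\,r^k\,Dr^{k-1}(D/\varepsilon)^{2m}=\frac{CD^{2m+1}}{\varepsilon^{2m}r}.$$

Since $\Phi^*$ is $\mathcal F$-measurable, the Cauchy–Schwarz inequality and (3.1) yield

$$\mathbb E\,(\Phi^*+\Lambda)(|M\varphi'-M\varphi|)\le Cn\,\varepsilon^{-m}r^{-1/4}=o(n).\tag{3.4}$$

*Step 3. Counting the samples.* Let $G$ be the event that at most $s=n(\log r)^{-3/2}$ retained flats hit $B_{2r}$. Markov's inequality gives $\mathbb P(G^c)\le C(\log r)^{-1/2}$. Fix an $r^{-md-2}$-net of $[B_{2r}]$ with at most $r^C$ elements. On $G$, replace each retained flat hitting $B_{2r}$ by a nearest element of the net. Define $\varphi''$ on $B_r$ like $\varphi'$, using these rounded flats.

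On $G$, each of the $m$ factors of $\varphi'$ and $\varphi''$ is at most $s/\varepsilon\le r^d$. Rounding changes a factor by at most $Cr^{d+1}r^{-md-2}$. Hence $|\varphi'-\varphi''|\le C/r$ on $B_r$.

Put $u=1\wedge|M\varphi|$. Let $u''=1\wedge|M\varphi''|$ on $G$ and $u''=0$ on $G^c$. Then

$$|u-u''|\le\big(|M\varphi-M\varphi'|+C/r+\mathbb 1_{G^c}\big)\mathbb 1_{[B_{2r}]},$$

so that, by (3.1) and (3.4),

$$\mathbb E\,(\Phi^*+\Lambda)(|u-u''|)=o(n).\tag{3.5}$$

The function $\varphi''$ is specified by a list of at most $s$ elements of the net, each with a label in $\{1,\dots,m\}$. Thus $u''$ takes its values in a *nonrandom* finite family $\mathcal U$ of functions from $\mathcal A$ to $[0,1]$, supported in $[B_{2r}]$, with

$$\log\#\mathcal U\le Cs\log r=o(n).\tag{3.6}$$

*Step 4. The exponential inequality.* Since $\Phi^j$ is Poisson with intensity measure at most $\Lambda$, every $w\in\mathcal U$ satisfies

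$$\mathbb E\exp(\Phi^j(w))\le\exp(\Lambda(e^w-1))\le\exp(2\Lambda(w)).$$

By Jensen's inequality,

$$\mathbb E\max_{w\in\mathcal U}\big(\Phi^j(w)-2\Lambda(w)\big)\le\log\#\mathcal U.$$

Summing over $j$ gives $\mathbb E\Phi^*(u'')\le2N\,\mathbb E\Lambda(u'')+N\log\#\mathcal U$. Together with (3.3), (3.5) and (3.6), this shows that $\mathbb E\Phi^*(u)=o(n)$.

*Step 5. Removing the truncation.* We have $|M\varphi(F)|^2\le Cr^{-k}\int_{T(F)}(\varphi(x)-\mu)^2\,dx$ and $\varphi(x)\le\Phi^*([B_R+x])^m$. Consequently,

$$\mathbb E\,\Phi^*(|M\varphi|^2)\le Cr^{-k}\int_{B_r}\mathbb E\big(\Phi^*([B_R+x])(\varphi(x)-\mu)^2\big)\,dx\le Cn.$$

For $b\ge1$ we have $|M\varphi|\le bu+|M\varphi|^2/b$. Hence $\limsup_{r\to\infty}n^{-1}\mathbb E\Phi^*(|M\varphi|)\le C/b$. Letting $b\to\infty$ proves (3.2). □

3.2. *A criterion for the Poisson property.* Lemma 3.1 identifies all factorial moment measures away from parallel flats.

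THEOREM 3.1. *Suppose that $\theta$ is diffuse. Let $Z$ be a stationary marked flat process which is $L$-ergodic for $\theta$-almost all $L$. Assume that, almost surely, every flat of $Z$ belongs to one of $\Phi^1,\dots,\Phi^N$, and no two points of $Z$ have parallel flats. Then $Z$ is a Poisson process.*

*If $\theta$ is regular, the ergodicity assumption holds whenever $Z$ is ergodic.*

PROOF. Let $\alpha$ be the intensity measure of $Z$ on $\mathcal A\times\mathbb M$, and let $\alpha^{(m)}$ be its $m$th factorial moment measure. Fix pairwise disjoint compact sets $A_1,\dots,A_m\subset\mathcal L$. For Borel sets $C_i\subset\mathbb M$, apply Lemma 3.1 to the processes of flats with direction in $A_i$ and mark in $C_i$. Varying the $g_i$ and $C_i$ shows that $\alpha^{(m)}$ and $\alpha^{\otimes m}$ agree on the set $\{L(F_i)\in A_i,\ 1\le i\le m\}$.

Countably many such sets cover all tuples with pairwise distinct directions. The remaining tuples have $\alpha^{(m)}$-measure zero by assumption. They have $\alpha^{\otimes m}$-measure zero because $\theta$ is diffuse. Thus $\alpha^{(m)}=\alpha^{\otimes m}$ for all $m$.

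The numbers of points in disjoint sets of finite $\alpha$-measure therefore have the joint moments of independent Poisson variables. These moments determine the law. The last assertion is Lemma 2.1(b). □

The case $N=1$ gives a converse to the marking theorem.

COROLLARY 3.2. *Consider an ergodic marking of a Poisson flat process with regular directional measure. Given the flats, the marks are independent, and the law of each mark depends only on the direction of its flat. In particular, every ergodic thinning is Poisson, and every stationary thinning is a Cox process.*

**4. Applications of Theorem 3.1 to couplings.** We first couple two Poisson flat processes. In Section 4.3 one of them is replaced by an arbitrary ergodic random element.

4.1. *Couplings of two Poisson flat processes.* Let $\Phi$ be Poisson with directional measure $\theta$, and let $\theta'$ be another finite measure on $\mathcal L$. Let $q=(q_L)$ be a measurable family of subprobability measures on the spaces $L^\perp$, with total masses $|q_L|$, such that

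$$\theta''(dL)=\theta'(dL)-|q_L|\,\theta(dL)\ge0.$$

Independently for each $F\in\Phi$, with direction $L$, replace $F$ by $F+a$ with probability $q_L(da)$, and delete it with probability $1-|q_L|$. Then add an independent Poisson flat process with directional measure $\theta''$. The result $\Phi'$ is Poisson with directional measure $\theta'$. We call $(\Phi,\Phi')$ the *Poisson coupling with kernel $q$*. It is ergodic by Lemma 2.1(a). With the notation

$$K_qg(F)=\int g(F+a)\,q_{L(F)}(da),$$

it satisfies

$$\mathbb E(\Phi'(g)\mid\Phi)=\Phi(K_qg)+\Lambda_{\theta''}(g),\tag{4.1}$$

$$\operatorname{Var}(\Phi'(g)\mid\Phi)=\Phi\big(K_q(g^2)-(K_qg)^2\big)+\Lambda_{\theta''}(g^2).\tag{4.2}$$

THEOREM 4.1. *Every ergodic coupling $(\Phi,\Phi')$ of two Poisson $k$-flat processes with regular directional measures $\theta,\theta'$ is a Poisson coupling. Every stationary coupling is thus a mixture of Poisson couplings.*

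*If $\theta,\theta'$ are merely diffuse, then every stationary coupling which is $L$-ergodic for $(\theta+\theta')$-almost all $L$ is a Poisson coupling.*

PROOF. Almost surely, each of the two processes has at most one flat in any direction. Define a marked flat process $Z$ as follows. If $F\in\Phi$ and $F+a\in\Phi'$ with $a\in L(F)^\perp$, give $F$ the mark $a$. Give the other flats of $\Phi$ the mark "deleted." Finally, include with the mark "added" those flats of $\Phi'$ which are parallel to no flat of $\Phi$.

Each of $Z$ and $(\Phi,\Phi')$ is a factor of the other, and $Z$ has no parallel flats. By Theorem 3.1, $Z$ is Poisson. Hence the added flats form a Poisson process independent of the rest of $Z$. Given $\Phi$, the other marks are independent, with laws depending only on the directions. This is the assertion. □

We call $Z$ the *marked process of the coupling*. Its directional measure is at most $\theta+\theta'$.

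For $k<d-1$, the first assertion can fail for measures which are only diffuse. Consider horizontal lines in $\mathbb R^3$ with uniformly distributed direction. Resample them in every second slab of a periodic system of horizontal slabs with a uniform random offset. The resulting coupling is ergodic, but it is not a Poisson coupling.

4.2. *A bivariate CLT for arbitrary ergodic couplings.* Let $k=d-1$. Suppose that $\theta,\theta'$ are diffuse and nondegenerate, that is, the unit normals $v(L)$ are not concentrated on a great subsphere. Then

$$\gamma(L)=\frac1{(d-1)!}\int|\det(v(L),v(L_1),\dots,v(L_{d-1}))|\,\theta(dL_1)\cdots\theta(dL_{d-1})$$

is positive for all $L$. Define $\gamma'$ in the same way from $\theta'$. Let $\Psi_r$ and $\Psi_r'$ be the numbers of vertices of the two tessellations in $B_r$.

COROLLARY 4.2. *Let $(\Phi,\Phi')$ be any ergodic coupling, and let $q$ be its kernel. Then*

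$$r^{1/2-d}\,(\Psi_r-\mathbb E\Psi_r,\ \Psi_r'-\mathbb E\Psi_r')\xrightarrow[r\to\infty]{\mathrm d}\mathcal N(o,\Sigma),$$

*and the covariance matrices converge, where*

$$\Sigma=\kappa_{d-1}^2\int_{-1}^1(1-p^2)^{d-1}dp\;\begin{pmatrix}\theta(\gamma^2)&\theta(\gamma\gamma'|q|)\\ \theta(\gamma\gamma'|q|)&\theta'(\gamma'^2)\end{pmatrix}.$$

*The tessellations are independent if and only if $\Sigma$ is diagonal.*

PROOF. Put $g_r(L+y)=\kappa_{d-1}\gamma(L)(1-\|y\|^2/r^2)_+^{(d-1)/2}$, and define $g_r'$ likewise. The orthogonal projection of $\Psi_r-\mathbb E\Psi_r$ onto the centered linear statistics of $\Phi$ is $r^{d-1}(\Phi(g_r)-\Lambda_\theta(g_r))$; see [13], Section 12.3. Its variance is the term $j=1$ in formula (3.5) of [6], and the other terms of that formula are $O(r^{2d-2})$. The same applies to $\Psi_r'$. It is therefore enough to treat the centered version of $r^{-1/2}(\Phi(g_r),\Phi'(g_r'))$.

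By Theorem 4.1, a fixed linear combination of $\Phi(g_r)$ and $\Phi'(g_r')$ is a linear statistic of the Poisson process $Z$. Its integrand is uniformly bounded and vanishes outside a set of intensity measure $O(r)$. All its cumulants are thus $O(r)$, and those of order at least three vanish in the limit after normalization.

By (4.1), $\operatorname{Cov}(\Phi(g_r),\Phi'(g_r'))=\Lambda_\theta(g_rK_qg_r')$. Substituting $y=rp\,v(L)$ and using dominated convergence gives the off-diagonal entry of $\Sigma$. The same substitution gives the diagonal entries. Finally, the off-diagonal entry vanishes precisely when $q_L=0$ for $\theta$-almost all $L$, which means independence. □

4.3. *Couplings with other stationary structures.* Call an ergodic random element *$\theta$-free* if none of its factors is a Poisson $k$-flat process whose directional measure is nonzero and absolutely continuous with respect to $\theta$. The next theorem shows that this is exactly the condition for disjointness in the sense of Furstenberg [3].

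THEOREM 4.3. *Let $\theta$ be regular and let $\eta$ be ergodic.*

(a) *If $\eta$ is $\theta$-free and $Z$ is a marked Poisson flat process with directional measure $\theta_Z\ll\theta$, then $\eta$ and $Z$ are independent in every stationary coupling.*

(b) *If $\eta$ is not $\theta$-free, then it has a dependent stationary coupling with the Poisson flat process $\Phi$ with directional measure $\theta$.*

PROOF. (a) Let $(\eta,Z)$ be stationary, and let $Z^1,Z^2,\dots$ be conditionally independent copies of $Z$ given $\eta$. Components refer to the ergodic decomposition of $(\eta,Z^1,Z^2,\dots)$. The conditional intensity measure $\xi=\mathbb E(Z(\cdot\times\mathbb M)\mid\eta)$ is a factor of $\eta$. Put

$$p(L)=\xi(\{F:L(F)=L\}).$$

Since $Z$ has no parallel flats, $p(L)$ is the probability, under the conditional law given $\eta$, that the direction $L$ occurs in $Z$. It is positive for at most countably many $L$.

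Suppose first that almost surely $p$ vanishes identically. Then no flat of $Z^1$ is parallel to a flat of $Z^2$. Form their union, recording in the mark the process from which each flat comes. By Theorem 3.1, this union is Poisson in almost every component. Hence $Z^1$ and $Z^2$ are independent, and (2.1) shows that $Z$ is independent of $\eta$.

Otherwise, there is a $\delta>0$ such that $\mathcal D=\{L:p(L)\ge\delta\}$ is nonempty with positive probability. We show that $\eta$ is then not $\theta$-free. For $L\in\mathcal D$, normalize the restriction of $\xi$ to the flats $L+y$, $y\in L^\perp$. Let $c(L)\in\mathbb R^d$ be the vector of the smallest medians of the coordinates of $y$ under this probability measure, and put

$$Y=\{L+c(L):L\in\mathcal D\}.$$

Replacing $\xi$ by $\xi-x$ changes $c(L)$ into $c(L)-Q_Lx$. Thus $Y$ is an equivariant function of $\eta$.

Let $Y^N$ consist of those flats of $Y$ whose direction occurs in one of $Z^1,\dots,Z^N$. Given $\eta$, each flat of $Y$ belongs to $Y^N$ with probability at least $1-(1-\delta)^N$. Hence $Y^N\uparrow Y$ almost surely.

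For each flat of $Y^N$, take the parallel flat of $Z^j$ with the smallest possible $j$. Mark it by the vector in $L^\perp$ which moves it onto the given flat of $Y^N$. By Theorem 3.1, these marked flats form a Poisson process in almost every component, with directional measure at most $N\theta_Z$. Shifting the flats by their marks preserves both properties, so $Y^N$ has them too.

The intensity measures therefore satisfy $\delta\,\mathbb EY\le\mathbb EY^1\le\Lambda_{\theta_Z}$. In particular, $Y$ is locally finite. As the increasing limit of the $Y^N$, it is Poisson in almost every component. But $Y$ is a factor of the ergodic element $\eta$, so its law does not depend on the component. Thus $Y$ is a Poisson flat process with a nonzero directional measure bounded by $\theta_Z/\delta$, a contradiction.

(b) Let $Y$ be a Poisson flat factor of $\eta$ with directional measure $0\ne\theta_Y\ll\theta$. Take the Poisson coupling in which $Y$ and $\Phi$ share a process with directional measure $\theta\wedge\theta_Y\ne0$. Then make $\eta$ and $\Phi$ conditionally independent given $Y$. □

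**5. Factors and noisy observations.** In this section $\Phi$ is a Poisson $k$-flat process with regular directional measure $\theta$, and $\Lambda=\Lambda_\theta$.

5.1. *The all-or-nothing law.* We can now prove the main result.

THEOREM 5.1. *Let $\eta$ be ergodic and independent of $\Phi$. The following statements are equivalent.*

(i) *$\eta$ is $\theta$-free.*

(ii) *For every factor $W$ of $(\Phi,\eta)$ there is a Borel set $A\subset\mathcal L$ such that $\Phi_A$ is almost surely a function of $W$, and $\Phi_{A^c}$ is independent of $W$.*

PROOF. Assume (i). Let $\Phi'$ have the conditional law of $\Phi$ given $W$, and let it be conditionally independent of $(\Phi,\eta)$ given $W$. Then $(\Phi,\eta,\Phi')$ is stationary. In almost every ergodic component, $(\Phi,\Phi')$ is a Poisson coupling by Theorem 4.1. Its marked process is independent of $\eta$ by Theorem 4.3(a). As $\eta$ is ergodic,

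$$\eta\text{ is independent of }(\Phi,\Phi').\tag{5.1}$$

The kernel $\tilde q$ of a component defines a measure $\theta(dL)\tilde q_L(da)$. This measure depends measurably on the component, since it can be read off from the intensity measure of the marked process. Its average over the components has the form $\theta(dL)q_L(da)$, with subprobability measures $q_L$. The operator $K=K_q$ is a contraction of both $L^1(\Lambda)$ and $L^2(\Lambda)$.

For $g\in L^1(\Lambda)\cap L^2(\Lambda)$, write $I(g)=\Phi(g)-\Lambda(g)$ and $I'(g)=\Phi'(g)-\Lambda(g)$. Recall that $\mathbb EI(g)^2=\Lambda(g^2)$. Hence, for bounded $f$, there is an $f_1\in L^2(\Lambda)$ with $\mathbb E(f(\Phi)I(g))=\Lambda(f_1g)$ for all such $g$.

By (4.1), the expectation of $f(\Phi)I'(g)$ in a component with kernel $\tilde q$ is $\Lambda(f_1K_{\tilde q}g)$. Averaging over the components gives $\Lambda(f_1Kg)$. Thus $\mathbb E(I'(g)\mid\Phi)=I(Kg)$. The definition of $\Phi'$ and (5.1) now imply

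$$\mathbb E(I(g)\mid W)=\mathbb E(I'(g)\mid W)=\mathbb E(I'(g)\mid\Phi,\eta)=\mathbb E(I'(g)\mid\Phi)=I(Kg).\tag{5.2}$$

Conditioning once more on $W$ yields $I(K^2g)=I(Kg)$, and so $K^2g=Kg$ almost everywhere. Letting $g$ run through a countable measure-determining family, we obtain

$$q_L*q_L=q_L\qquad\text{for }\theta\text{-almost all }L.$$

The Fourier transform of such a measure $q_L$ is continuous and takes only the values $0$ and $1$. It is therefore constant, so that $q_L=\delta_o$ or $q_L=0$. Put $A=\{L:q_L=\delta_o\}$.

If $g$ vanishes on the flats with direction outside $A$, then $Kg=g$. By (5.2), $\Phi(g)$ is then a function of $W$. Hence $\Phi_A$ is a function of $W$.

On the other hand, the kernel of almost every component vanishes $\theta$-almost everywhere on $A^c$. In such a component, $\Phi'_{A^c}$ consists of added flats and is independent of $\Phi$. So $\Phi'_{A^c}$ and $\Phi_{A^c}$ are independent. By (2.1), $\Phi_{A^c}$ is independent of $W$. This proves (ii).

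Conversely, suppose that $\eta$ has a Poisson flat factor $Y$ with directional measure $w(L)\theta(dL)\ne0$, and let $W=\Phi+Y$. The process $\Phi_{A^c}$ is independent of $W$ only if $\theta(A^c)=0$. However, given $W$, its flats belong to $\Phi$ independently with probabilities $1/(1+w(L))$. Hence $W$ does not determine $\Phi$, and (ii) fails. □

The set $A$ is unique up to $\theta$-null sets. Indeed, a process $\Phi_B$ which is both a function of $W$ and independent of $W$ is empty.

COROLLARY 5.2. *Every factor $W$ of $\Phi$ generates, up to null sets, the same $\sigma$-field as $\Phi_A$ for some Borel set $A\subset\mathcal L$.*

PROOF. Apply Theorem 5.1 with constant $\eta$. Then $\Phi_A$ is a function of $W$. Moreover, $W$ is a function of $(\Phi_A,\Phi_{A^c})$, and $\Phi_{A^c}$ is independent of $(W,\Phi_A)$. Hence $W$ is a function of $\Phi_A$ alone. □

COROLLARY 5.3. *Let $\Phi$ be isotropic, let $\eta$ be $\theta$-free and independent of $\Phi$, and let $W$ be a factor of $(\Phi,\eta)$. Suppose that rotations act measurably on the state space of $W$ and preserve the law of $(\Phi,W)$. Then either $W$ is independent of $\Phi$, or $\Phi$ is almost surely a function of $W$.*

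PROOF. By uniqueness, $\mathbb 1_A$ is invariant under each rotation up to a $\theta$-null set. Averaging over the rotation group shows that $\mathbb 1_A$ is constant almost everywhere. □

5.2. *Weakly dependent noise.* Let $\eta$ be a stationary random measure on $\mathbb R^d$, possibly with marks. Let $\mathcal T_\ell$ be generated by its restriction to the complement of $B_\ell$. We say that $\eta$ has *trivial tail* if $\bigcap_\ell\mathcal T_\ell$ is trivial. This holds for independently marked Poisson point processes and for absolutely regular random measures. The next lemma is a version of the disjointness of zero-entropy and Kolmogorov systems (compare [3, 4]), for which we give a direct proof.

LEMMA 5.1. *A stationary random measure $\eta$ with trivial tail is $\theta$-free.*

PROOF. Let $f$ be a centered function of the restriction of $\eta$ to $B_R$, with $|f|\le1$. By backward martingale convergence, $\delta_\ell=\mathbb E|\mathbb E(f(\eta)\mid\mathcal T_\ell)|\to0$. In particular, $\eta$ is mixing, and hence ergodic.

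Let $Y$ be a Poisson flat factor of $\eta$, and let $g\ge0$ be Lipschitz on $\mathcal A$ with compact support. Put

$$f_z=f(\eta-z),\qquad v_z=\exp(-(Y-z)(g)).$$

Fix $\ell>R$. For an integer $r$, let $z$ run through $3\ell\{1,\dots,r\}^d$ in a fixed order. Subtract from $f_z$ its conditional expectation given the preceding $f_{z'}$. This gives martingale differences $\Delta_z$ with $|\Delta_z|\le2$ and $\mathbb E|f_z-\Delta_z|\le\delta_\ell$.

The vector $(v_z)$ depends only on the flats hitting a ball of radius $Cr$. With probability tending to one, there are at most $r^{d-1}\log r$ of them. Rounding them to an $r^{-d-1}$-net then changes each $v_z$ by at most $C(\log r)/r$. The rounded vector lies in a nonrandom set $\mathcal V\subset[0,1]^{r^d}$ with $\log\#\mathcal V\le Cr^{d-1}(\log r)^2$. By the Azuma–Hoeffding exponential bound,

$$\mathbb E\max_{w\in\mathcal V}\Big|\sum_z\Delta_zw_z\Big|\le\big(8r^d\log(2\#\mathcal V)\big)^{1/2}=o(r^d).$$

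Therefore $|\mathbb E(f_ov_o)|=r^{-d}|\mathbb E\sum_zf_zv_z|\le\delta_\ell+o(1)$. Letting $r\to\infty$ and then $\ell\to\infty$ shows that $v_o$ is orthogonal to all such $f$. Since $v_o$ is a function of $\eta$, it is constant. As $g$ was arbitrary, the Poisson process $Y$ is empty. □

Thus Theorem 5.1 covers independent deletion and displacement of points, Poisson clutter, and Poisson points placed on the flats. All these operations can be driven by a Poisson point process $\eta$ with uniform marks, by letting each mark supply the randomness needed in the corresponding Voronoi cell.

As an example, take the centroids of those cells of an isotropic tessellation whose volume exceeds a given level. Retain each with a small positive probability, displace them by independent isotropic Gaussian errors, and add Poisson clutter. The conditional intensity of the resulting pattern given $\Phi$ is not constant. By Corollary 5.3, the pattern determines every hyperplane of $\Phi$. The whole infinite pattern is used here, and our proofs give no rate of reconstruction.

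These results apply to the telecommunication models discussed in [6], in which roads are Poisson lines and network components are placed on them. In the isotropic case, any motion-invariant record of such a network which is not independent of the roads identifies them exactly. Moreover, by Corollary 3.2, every ergodic rule for selecting main roads among the lines again gives a Poisson line process. The CLTs of [6] then apply to the selected roads without any mixing condition on the rule.

**6. Isomorphisms and comparison with Poisson–Voronoi tessellations.** We now allow arbitrary finite directional measures. Let $\operatorname{At}(\theta)$ be the set of atoms of $\theta$, and let $\theta_c$ be its diffuse part. Let $\Phi_c$ be the corresponding part of the Poisson flat process $\Phi$. We use the theorem of Ornstein and Weiss [17] (see also [25]) that, for each $j\ge1$, all homogeneous Poisson point processes on $\mathbb R^j$ with positive intensity are isomorphic under translations.

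THEOREM 6.1. *Let $\Phi,\Phi'$ be Poisson $k$-flat processes with directional measures $\theta,\theta'$.*

(a) *$\Phi'$ can be realized as a factor of $\Phi$ if and only if $\operatorname{At}(\theta')\subset\operatorname{At}(\theta)$ and $\theta_c'$ is the restriction of $\theta_c$ to some Borel set $A$. For every such realization there is a nonrandom measurable map $L\mapsto a(L)\in L^\perp$ such that, almost surely,*

$$\Phi_c'=\{F+a(L(F)):F\in\Phi_c,\ L(F)\in A\}.\tag{6.1}$$

(b) *$\Phi$ and $\Phi'$ are isomorphic if and only if $\operatorname{At}(\theta')=\operatorname{At}(\theta)$ and $\theta_c'=\theta_c$.*

PROOF. Let $\Phi'$ be a factor of $\Phi$. If $L\in\operatorname{At}(\theta')$, then $\Phi'_{\{L\}}$ is nonconstant and invariant under the translations in $L$. Lemma 2.1(a) gives $L\in\operatorname{At}(\theta)$.

By the same lemma, $(\Phi_c,\Phi_c')$ is $L$-ergodic for all but countably many $L$. By Theorem 4.1, it is a Poisson coupling. Let $q$ be its kernel and $Z$ its marked process.

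Let $L_1,L_2,\dots$ be the atoms of $\theta$. We claim that $Z,\Phi_{\{L_1\}},\Phi_{\{L_2\}},\dots$ are independent. Suppose that $Z,\Phi_{\{L_1\}},\dots,\Phi_{\{L_{j-1}\}}$ are independent. Together they form a marked Poisson flat process with no atom at $L_j$, which is therefore $L_j$-ergodic. Since $\Phi_{\{L_j\}}$ is invariant under $L_j$, the mean ergodic theorem shows that it is independent of this process. The claim follows by induction.

Thus $\Phi_c'$ is a function of $\Phi$, and $\Phi-\Phi_c$ is independent of $(\Phi_c,\Phi_c')$. Hence $\Phi_c'$ is a function of $\Phi_c$, and the conditional variance (4.2) vanishes for every continuous $g$ with compact support. This forces $\theta''=0$. It also forces $q_L$ to be either zero or a unit point mass $\delta_{a(L)}$, for $\theta_c$-almost all $L$. We obtain (6.1) and the necessity in (a). Exchanging $\Phi$ and $\Phi'$ gives the necessity in (b).

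For sufficiency, note that $\Phi$ consists of the independent parts $\Phi_c$ and $\Phi_{\{L_j\}}$. The process $\Phi_{\{L_j\}}$ is equivalent to a homogeneous Poisson point process in $L_j^\perp$, on which $x$ acts as translation by $Q_{L_j}x$. Apply the Ornstein–Weiss theorem to each atom of $\theta'$, discard the other atoms of $\theta$, and restrict $\Phi_c$ to $A$. Under the conditions in (b), this map is invertible. □

In particular, no translation-equivariant measurable map turns an isotropic Poisson hyperplane tessellation into an isotropic one of a different positive intensity. Its only equivariant maps into itself are the shifts $F\mapsto F+a(L(F))$. For $k=1$, the theorem classifies the ideal gases studied in [4] under space–time translations. If the velocity distribution is atomless and has a finite mean, then this distribution and the density form a complete invariant.

For the Poisson point processes which generate Poisson–Voronoi tessellations, these conclusions fail. The intensity is not an isomorphism invariant. Deleting all nuclei which have a neighbor within distance one gives an ergodic thinning which is not Poisson. This thinning is also a motion-invariant factor which depends on the nuclei without determining them.

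Finally, Poisson–Voronoi tessellations are absolutely regular, and this property underlies the normal approximations in [5]. By Lemma 5.1 and Theorem 4.3, they are independent of Poisson hyperplane tessellations with diffuse directional measure in every stationary coupling. For the same reason, no nonconstant random measure obtained as a factor of such a hyperplane tessellation is absolutely regular. In this sense, the long-range dependence observed in [6] cannot be removed by any stationary transformation which retains some information.
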